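\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}

\newtheorem{remark}[theorem]{\textit{Remark}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dg}{\operatorname{diag}}
\newcommand{\cI}{\mathcal{I}_0}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Averaging for Lipschitz systems and absolute stability of neural networks with application to the Kaszkurewicz--Bhaya conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hopfield network $\dot x=-Dx+Tg(x)+u$ with $n$ neurons. Kaszkurewicz and Bhaya conjectured in 1995 that it is globally asymptotically stable for all sigmoids $g$, decay rates $D$ and inputs $u$ precisely when all its linearizations are stable. This was known for $n=2$. We prove that the conjecture holds if and only if $n\le3$. For three neurons we obtain an explicit criterion in terms of the principal minors of $T$. For four neurons an averaging theorem for Lipschitz systems yields an asymptotically stable periodic orbit in a network whose matrix has entries $0,\pm1$ and satisfies the conjectured condition. The activation may have any prescribed sigmoidal shape, smooth or with corners.
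\end{abstract}

\section{Introduction}

This paper is concerned with the global behavior of the Hopfield network \cite{hop}
\begin{equation}\label{net}
\dot x=-Dx+Tg(x)+u,\qquad x\in\R^n,
\end{equation}
where $D=\dg(d_i)$ is a positive diagonal matrix, $T$ is the connection matrix, $u$ is a constant input and $g(x)=(g_1(x_1),\dots,g_n(x_n))$. Let $\cS$ be the class of bounded $C^1$ functions on $\R$ with positive derivative. Following Forti, Manetti and Marini \cite{fmm}, we call $T$ {\it absolutely stable} if (\ref{net}) has a globally asymptotically stable equilibrium for every $D$, every $u$ and all $g_i\in\cS$. This is the property wanted of a network that solves an optimization problem: it gives no spurious response, whatever the characteristics of its neurons.

It was proved in \cite{fmm} that a symmetric $T$ is absolutely stable if and only if it is negative semidefinite. For general matrices, let $\cI$ be the set of those $T$ for which $(T-D_1)D_2$ is Hurwitz for all positive diagonal $D_1,D_2$. The matrices $(T-D_1)D_2$ are exactly the Jacobians of the networks (\ref{net}). Kaszkurewicz and Bhaya \cite{kb} conjectured that {\it $T$ is absolutely stable if and only if $T\in\cI$.}

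The condition is necessary, and Liang and Wang \cite{lw0} proved the conjecture for two neurons. An exact criterion is also known for normal matrices \cite{czz}. The widest general sufficient condition known to us is additive diagonal stability (Arik and Tavsanoglu \cite{at}, Liang and Wang \cite{lw1}), which builds on the Lyapunov function used by Forti and Tesi \cite{ft}. It already fails for some $3\times3$ matrices in $\cI$ (Remark~\ref{gap}). The survey \cite{zwl} records the conjecture as open for more than two neurons.

Two neighboring questions on firing--rate networks were answered recently. Diagonal stability was shown to imply global stability in \cite{fr}, and a conjecture of Nozari and Cort\'es \cite{nc} on linear--threshold networks was disproved in \cite{ltn} with three neurons. The hypothesis in \cite{ltn} concerns the finitely many linear modes of one network, whereas $T\in\cI$ concerns all slopes and all decay rates. Likewise, the counterexamples to the Kalman and Markus--Yamabe conjectures (see \cite{bl,bvkl}) have stable Jacobians along one vector field, which is much less than $\cI$ requires.

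We prove that {\it the Kaszkurewicz--Bhaya conjecture is true for $n\le3$ and false for every $n\ge4$.}

The negative part rests on an idea of Buic\u a, Llibre and Makarenkov \cite{blm}. If a periodic solution of a Lipschitz system spends little time near the points of nondifferentiability, then the Poincar\'e map is close to its averaged model in the Lipschitz seminorm, and so it contracts a suitable norm. We apply this to an oscillator with feedback through two further neurons. In every linearization these two neurons delay the signal by less than half a period, and this damps the oscillator. With thresholds they can delay it by more than half a period, and this sustains it. The positive part rests on a dissipation inequality valid for any two neurons (Lemma~\ref{pair}), which we have not found in the literature.

In Section~2 we prove the averaging theorem (Theorem~\ref{av}) and the criterion for three neurons (Theorem~\ref{three}). In Section~3 we apply the former to a network of four neurons (Theorem~\ref{four}) and conclude. The Appendix contains a case analysis for $3\times3$ matrices.

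\section{Main results}

Let $\Omega\subset\R\times\R^k$ be open, write $v=(r,y)$, and consider
\begin{equation}\label{sys}
\dot r=\eps f_1(t,v,\eps),\qquad \dot y=f_2(t,v,\eps),
\end{equation}
where for each small $\eps\ge0$ the function $f=(f_1,f_2)$ is continuous on $\R\times\Omega$ and $2\pi$--periodic in $t$. We denote by $B_\delta(v)$ the closed ball with center $v$ and radius $\delta$.

\begin{theorem}\label{av}
Assume the following conditions.
\begin{itemize}
\item[(i)] $f(t,\cdot,0)$ has a Lipschitz constant $L$ independent of $t$. As $\eps\to0$, the difference $f(t,\cdot,\eps)-f(t,\cdot,0)$ and its Lipschitz constant tend to zero, uniformly in $t$ and $v$.
\item[(ii)] For $r$ near $r_0$ the equation $\dot y=f_2(t,r,y,0)$ has a $2\pi$--periodic solution $y(t,r)$ depending continuously on $r$. We put $v_0(t)=(r_0,y(t,r_0))\in\Omega$.
\item[(iii)] For every $\gamma>0$ there are $\delta>0$ and a set $M\subset[0,2\pi]$ of measure less than $\gamma$ such that, for $t\in[0,2\pi]\setminus M$, the map $f(t,\cdot,0)$ is differentiable on $B_\delta(v_0(t))$ and $\|f'_v(t,v,0)-f'_v(t,v_0(t),0)\|\le\gamma$ there.
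\item[(iv)] The multipliers of $\dot\eta=(f_2)'_y(t,v_0(t),0)\eta$ have modulus less than one.
\item[(v)] The averaging function $f_0(r)=\int_0^{2\pi}f_1(t,r,y(t,r),0)\,dt$ satisfies $f_0(r_0)=0$ and $f_0'(r_0)<0$.
\end{itemize}
Then for all small $\eps>0$ system (\ref{sys}) has an asymptotically stable $2\pi$--periodic solution, which tends to $v_0$ as $\eps\to0$. How small $\eps$ must be depends only on $f(\cdot,\cdot,0)$ and on the rate of convergence in (i).
\end{theorem}

Near $v_0(0)$ we write the Poincar\'e map as $P_\eps(v)=(r+\eps R_\eps(v),Y_\eps(v))$, where $R_\eps(v)$ is the integral of $f_1$ over $[0,2\pi]$ along the solution starting at $v$. The proof uses the following linearization.

\begin{lemma}\label{lin}
Under (i)--(iii) there are matrices $R'=(R_r,R_y)$ and $Y'=(Y_r,Y_y)$, where $Y_y$ is the monodromy matrix of the equation in (iv), with the following property. The Lipschitz constants of $v\mapsto R_\eps(v)-R'v$ and $v\mapsto Y_\eps(v)-Y'v$ on $B_\delta(v_0(0))$ tend to zero as $\delta\to0$, uniformly in $\eps\in[0,\delta]$.
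\end{lemma}

\begin{proof}
By (iii), $N(t)=f'_v(t,v_0(t),0)$ exists for almost all $t$. It is measurable and bounded by $L$. Let $N_1,N_2$ be its two row blocks, and let $\Phi(t)$ be the principal matrix solution of $\dot r=0$, $\dot y=N_2(t)v$.

Take two solutions $v^1,v^2$ starting in $B_\delta(v_0(0))$, with $\eps\le\delta$, and put $z=v^1-v^2$. Below $o(1)$ refers to $\delta\to0$. By Gronwall's lemma, on $[0,2\pi]$ both solutions stay within $o(1)$ of $v_0(t)$, and $\|z(t)\|\le C\|z(0)\|$. Write
\[
f(t,v^1(t),\eps)-f(t,v^2(t),\eps)=N(t)z(t)+\rho(t).
\]
Fix $\gamma>0$ and take $M$ from (iii). For small $\delta$, the mean value theorem and (i) give $\|\rho\|\le(\gamma+o(1))\|z\|$ outside $M$, while $\|\rho\|\le(2L+o(1))\|z\|$ on $M$. Since $\gamma$ is arbitrary, $\int_0^{2\pi}\|\rho\|\,dt=o(1)\|z(0)\|$. Gronwall's lemma now gives $z(t)=\Phi(t)z(0)+o(1)\|z(0)\|$. The assertion follows with $R'=\int_0^{2\pi}N_1\Phi\,dt$ and with $Y'$ the lower row block of $\Phi(2\pi)$.
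\end{proof}

{\it Proof of Theorem~\ref{av}.} Put $K=(\Id-Y_y)^{-1}Y_r$. Since $y(0,r)=Y_0(r,y(0,r))$, Lemma~\ref{lin} shows that $y(0,r)$ has derivative $K$ at $r_0$. As $f_0(r)=R_0(r,y(0,r))$, we get $R_r+R_yK=f_0'(r_0)=:-\mu<0$.

Use the coordinates $r$ and $\eta=y-Kr$. By (iv) there are $q<1$ and a norm $|\cdot|_0$ with $|Y_y\eta|_0\le q|\eta|_0$. Multiplying this norm by a constant, we may assume $|R_y\eta|\le\frac\mu2|\eta|_0$. Let $\|v\|_0=\max\{|r|,|\eta|_0\}$.

If two points near $v_0(0)$ differ by $z=(z_r,z_\eta)$, then by Lemma~\ref{lin} their images under $P_\eps$ differ by
\[
z_r^+=z_r+\eps\bigl(-\mu z_r+R_yz_\eta+o(1)\|z\|_0\bigr),\qquad
z_\eta^+=Y_yz_\eta+o(1)\|z\|_0 .
\]
Hence, on every sufficiently small $\|\cdot\|_0$--ball $U$ centered at $v_0(0)$ and for small $\eps$,
\[
|z_r^+|\le\Bigl(1-\frac{\eps\mu}4\Bigr)\|z\|_0,\qquad |z_\eta^+|_0\le\frac{1+q}2\|z\|_0 .
\]
Since $R_0(v_0(0))=f_0(r_0)=0$, the map $P_\eps$ moves the center of $U$ by $o(\eps)$ in $r$ and by $o(1)$ in $\eta$ as $\eps\to0$. So for small $\eps>0$ it is a contraction of $U$ into its interior. Its fixed point gives an asymptotically stable periodic solution, which tends to $v_0$ because $U$ can be taken arbitrarily small. All estimates involve $f(\cdot,\cdot,\eps)$ only through the quantities in (i). $\Box$

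\begin{remark}
Condition (iii) and the contraction argument come from \cite{blm}, where all variables are slow. For Lipschitz perturbations of families of periodic solutions see also \cite{blm2}.
\end{remark}

We turn to three neurons. A matrix is a $P$--matrix (a $P_0$--matrix) if all its principal minors are positive (nonnegative). A matrix $A$ is {\it diagonally stable} if $\Lambda A+A^{\top}\Lambda$ is positive definite for some positive diagonal $\Lambda$. Every $P$--matrix of order at most two is diagonally stable. For a $3\times3$ $P_0$--matrix $A$, let $M_i$ be the minor obtained by deleting row and column $i$, and put
\[
\rho_0=\sqrt{\det A},\qquad \rho_i=\sqrt{a_{ii}M_i}\quad(i=1,2,3),\qquad \Delta(A)=\rho_1+\rho_2+\rho_3-\rho_0 .
\]

\begin{theorem}\label{three}
For a real $3\times3$ matrix $T$ the following are equivalent.
\begin{itemize}
\item[(a)] $T$ is absolutely stable.
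\item[(b)] $T\in\cI$.
\item[(c)] $-T$ is a $P_0$--matrix and $\Delta(-T)\ge0$.
\end{itemize}
\end{theorem}

The inequality in (c) comes from Cain's description of $D$--stable matrices \cite{cain}. The substance of the theorem is that (b) implies (a). We need three lemmas and a proposition.

\begin{lemma}\label{delta}
If $A$ is a $P_0$--matrix with $\Delta(A)\ge0$ and $E$ is positive diagonal, then $A+E$ is a $P$--matrix and $\Delta(A+E)>0$.
\end{lemma}

\begin{proof}
The principal minors of $A+sE$ are polynomials in $s$ with nonnegative coefficients and positive leading coefficient. For $s>0$ we have $(\rho_0^2)'=\sum E_{ii}M_i$ and $(\rho_i^2)'\ge E_{ii}M_i$. At any $s>0$ where $\Delta\le0$ we have $\rho_i<\rho_0$, and therefore $\Delta'\ge\frac12\sum E_{ii}M_i(\rho_i^{-1}-\rho_0^{-1})>0$. Since $\Delta\ge0$ at $s=0$, it follows that $\Delta>0$ for $s>0$.
\end{proof}

By a {\it unit} we mean a scalar equation with input $e$ and output $w$,
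\begin{equation}\label{unit}
\dot x=e-\ell(x),\qquad w=g(x),
\end{equation}
where $\ell$ and $g$ are continuous, strictly increasing and vanish at $0$. We put $G(x)=\int_0^xg$. If $\alpha\beta>0$, then $(\alpha x,\alpha e,\beta w)$ is again the state, input and output of a unit. We call this a {\it rescaling}.

\begin{lemma}\label{pair}
For any two units there is a $C^1$ function $S(x_1,x_2)$ such that, for all inputs,
\begin{equation}\label{iqc}
\dot S\le e_1e_2+\tfrac14(e_1+w_1-e_2-w_2)^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $y\in\R$ let $(\xi_1,\xi_2)$ be the unique solution of
\[
\xi_1+\xi_2=y,\qquad g_1(\xi_1)+\ell_1(\xi_1)=g_2(\xi_2)+\ell_2(\xi_2).
\]
Both $\xi_i$ lie between $0$ and $y$ and depend continuously on $y$. Put
\[
\mu(y)=g_1(\xi_1)-\ell_2(\xi_2)=g_2(\xi_2)-\ell_1(\xi_1).
\]
Let $m=\max\{\mu,0\}$ for $y\ge0$ and $m=\min\{\mu,0\}$ for $y\le0$, and define
\[
S=G_1(x_1)+G_2(x_2)-\int_0^{x_1+x_2}m(y)\,dy .
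\]
With $y=x_1+x_2$, the partial derivatives of $S$ are $a=w_1-m(y)$ and $b=w_2-m(y)$. Writing $\ell_i$ for $\ell_i(x_i)$, we claim that
\begin{equation}\label{claim}
F:=a\ell_1+b\ell_2-ab\ge0 .
\end{equation}
Changing the signs of both units and exchanging them if necessary, we may assume $y\ge0$, $x_1\ge\xi_1$ and $x_2\le\xi_2$. Then $\ell_1\ge0$ and $w_1\ge g_1(\xi_1)\ge m\ge0$, so $a\ge0$. Also
\[
\ell_1-b\ge\ell_1(\xi_1)-g_2(\xi_2)+m=m-\mu\ge0 .
\]
Thus $F=a(\ell_1-b)+b\ell_2\ge0$ whenever $b\ell_2\ge0$. This includes the case $x_2\le0$, in which $b\le0$ and $\ell_2\le0$. There remains the case $x_2>0$, $b<0$. Here $m>0$, so $m=\mu$ and $a\ge\ell_2(\xi_2)\ge\ell_2$. Hence $F=a\ell_1-b(a-\ell_2)\ge0$, and (\ref{claim}) is proved. Consequently
\[
\dot S=a(e_1-\ell_1)+b(e_2-\ell_2)\le ae_1+be_2-ab=e_1e_2-(a-e_2)(b-e_1).
\]
The last two factors differ by $e_1+w_1-e_2-w_2$, which gives (\ref{iqc}).
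\end{proof}

Now connect three units by $e=-Bw$, where $B$ is a $P_0$--matrix:
\begin{equation}\label{red}
\dot x_i=e_i-\ell_i(x_i),\qquad w_i=g_i(x_i),\qquad e=-Bw .
\end{equation}
Rescaling the units multiplies row $i$ and column $i$ of $B$ by two numbers of the same sign. This preserves the signs of the principal minors and of $\Delta$. Suppose that for some $i\ne j$ one has, identically in $w\in\R^3$,
\begin{equation}\label{rel}
w_j+\kappa e_j=\beta w_i+\gamma e_i,\qquad\text{where }\beta\gamma>0 .
\end{equation}
With $\kappa_+=\max\{\kappa,0\}$, we then call
\begin{equation}\label{Q}
Q(w)=e_j(w_j-\beta w_i)+\kappa_+e_j^2
\end{equation}
a {\it lag form} of $B$. As in the method of quadratic constraints \cite{mr}, we look for a nonpositive combination of the available forms.

\begin{lemma}\label{cone}
Suppose that $\ell_i(x_i)w_i\ge\delta w_i^2$ for some $\delta>0$, and that
\begin{equation}\label{cert}
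\mu Q(w)+\sum_{i=1}^3\lambda_ie_iw_i\le0\qquad\text{for all }w\in\R^3,
\end{equation}
where $Q$ is zero or a lag form, $\mu\ge0$, and the $\lambda_i\ge0$ are not all zero. Then every bounded solution of (\ref{red}) tends to $0$.
\end{lemma}

\begin{proof}
Consider the convex cone of quadratic forms $H(w)$ for which some $C^1$ function $V(x)$ satisfies $\dot V\le H(w)$ along (\ref{red}). Let $\cK$ be its closure. Taking $V=G_i$ shows that $H_i=e_iw_i-\delta w_i^2$ belongs to $\cK$.

Assume (\ref{rel}) and let $\rho>0$. Apply Lemma~\ref{pair} to the rescaled units with inputs $\gamma e_i$, $\rho e_j$ and outputs $\beta w_i$, $w_j$. The right side of (\ref{iqc}) becomes
\[
\rho\gamma e_ie_j+\tfrac14(\rho-\kappa)^2e_j^2=\rho\Bigl(e_j(w_j-\beta w_i)+\frac{(\rho+\kappa)^2}{4\rho}e_j^2\Bigr).
\]
Dividing by $\rho$ and letting $\rho\to|\kappa|$ gives $Q\in\cK$.

By (\ref{cert}), the form $H=\mu Q+\sum\lambda_iH_i\in\cK$ satisfies $H\le-\delta\sum\lambda_iw_i^2$. The set $J=\{i:\lambda_i=0\}$ has at most two elements, so the principal submatrix of $B+\delta\,\Id$ on $J$ is diagonally stable. Hence some positive combination $H'$ of the $H_i$, $i\in J$, is negative definite on the coordinate subspace of $J$. For small $\eta>0$ the form $H+\eta H'$ is then negative definite on $\R^3$.

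Negative definiteness is an open condition, so there are $V$ and $c>0$ with $\dot V\le-c\|w\|^2$. Along a bounded solution $w$ is square integrable and uniformly continuous. Thus $w\to0$, and therefore $x\to0$.
\end{proof}

\begin{proposition}\label{alg}
Let $A$ be a $3\times3$ $P$--matrix with $\Delta(A)>0$. There is a nonnegative diagonal $E$ such that $B=A-E$ is a $P_0$--matrix and, after renumbering and rescaling, either (\ref{cert}) holds as in Lemma~\ref{cone}, or there are $\omega_1,\omega_2,\omega_3>0$ with
\begin{equation}\label{dom}
\omega_i|b_{ji}|\le\omega_jb_{ii}\qquad\text{for all }i\ne j .
\end{equation}
\end{proposition}

The proof is given in the Appendix. For the second alternative we use the following theorem of Li and Muldowney \cite{lm}. {\it Suppose that a $C^1$ vector field on $\R^n$ has a compact absorbing set and exactly one equilibrium. If a logarithmic norm of the second additive compound of its Jacobian is bounded above by a negative constant, then the equilibrium is globally asymptotically stable.}

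{\it Proof of Theorem~\ref{three}.} Assume (a). Each $(T-D_1)D_2$ is the Jacobian at an equilibrium of some network (\ref{net}), so its eigenvalues have nonpositive real parts. Replacing $D_1$ by $D_1-\eta D_2^{-1}$ with small $\eta>0$ gives (b).

For a $P$--matrix $A$ and $D_2=\dg(s_i)$, the Routh--Hurwitz criterion says that $-AD_2$ is Hurwitz exactly when
\[
\Bigl(\sum a_{ii}s_i\Bigr)\Bigl(\sum M_i/s_i\Bigr)>\det A .
\]
The minimum of the left side over $s_i>0$ is $(\rho_1+\rho_2+\rho_3)^2$. Hence (c) implies (b), by Lemma~\ref{delta}. Conversely, (b) gives $\det(D_1-T)>0$ for all $D_1$. Letting the entries of $D_1$ tend to $0$ or $\infty$ shows that $-T$ is a $P_0$--matrix. Then $\Delta(\delta\,\Id-T)>0$ for all $\delta>0$, and (c) follows.

Assume now (b) and (c). Since $g$ is bounded, (\ref{net}) has an equilibrium by Brouwer's theorem, and all solutions enter a fixed invariant box. The difference of two equilibria lies in the kernel of a matrix $(T-D_1)D_2$, so the equilibrium is unique. By (b) it is asymptotically stable. It remains to prove that it attracts every solution.

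Changing the $g_i$ outside the box, we may assume that their derivatives are bounded. After a translation, $u=0$ and $g(0)=0$. Choose $\delta>0$ with $2\delta g_i'\le d_i$, and apply Proposition~\ref{alg} to $A=\delta\,\Id-T$. The network takes the form (\ref{red}) with
\[
\ell_i(x)=d_ix+(E_{ii}-\delta)g_i(x),\qquad \ell_i'\ge d_i/2\ge\delta g_i' .
\]
After rescaling, $\ell_i'$ and $\ell_i'/g_i'$ are still bounded below by positive constants. If (\ref{cert}) holds, Lemma~\ref{cone} finishes the proof.

Suppose that (\ref{dom}) holds. The Jacobian is $J=-\dg(\ell_i')-B\dg(g_i')$, and in a suitable basis its second additive compound is $(\operatorname{tr}J)\Id-J^\top$. For the norm $\sum\omega_i|z_i|$, the logarithmic norm of this matrix equals
\[
\max_j\sum_{i\ne j}\Bigl(-\ell_i'+g_i'\Bigl(\frac{\omega_i}{\omega_j}|b_{ji}|-b_{ii}\Bigr)\Bigr).
\]
It is bounded above by a negative constant, so the theorem of Li and Muldowney applies. $\Box$

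\begin{remark}\label{gap}
Additive diagonal stability \cite{at,lw1} asks that $D_1-T$ be diagonally stable for every positive diagonal $D_1$. The matrix $-T$ with rows $(1,0,-1)$, $(1,0,-1)$, $(0,1,0)$ has $\rho_1=1$ and $\rho_0=\rho_2=\rho_3=0$. By Theorem~\ref{three}, $T$ is absolutely stable. By the criterion quoted in the Appendix, $\delta\,\Id-T$ is not diagonally stable for small $\delta>0$.
\end{remark}

\section{Application to a network of four neurons}

Let
\[
T_*=\begin{pmatrix}0&-1&0&0\\ 1&0&0&-1\\ 1&0&-1&0\\ 0&0&1&-1\end{pmatrix}.
\]
Neurons 1 and 2 form an oscillator. The output of neuron 1 also reaches neuron 2 through neurons 3 and 4.

\begin{proposition}\label{inI}
We have $T_*\in\cI$, and $T_*-\eta\,\Id$ is an interior point of $\cI$ for every $\eta>0$.
\end{proposition}

\begin{proof}
If $T\notin\cI$, take an eigenvalue of some $(T-D_1)D_2$ with nonnegative real and imaginary parts. It yields a unit vector $w\in\mathbb{C}^4$ with $(Tw)_i=z_iw_i$, where $\operatorname{Re}z_i>0$ and $\operatorname{Im}z_i\ge0$. If the second assertion fails, we apply this to matrices outside $\cI$ tending to $T_*-\eta\,\Id$ and pass to a limit of $w$. So if either assertion fails, there are $w\ne0$ and $\eta>0$ with
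\[
\operatorname{Re}\bar w_i(T_*w)_i\ge\eta|w_i|^2,\qquad \operatorname{Im}\bar w_i(T_*w)_i\ge0\qquad(i=1,\dots,4).
\]
Whenever $w_i\ne0$, put $z_i=(T_*w)_i/w_i$. Its argument lies in $[0,\pi/2)$ and $z_i\neq0$.

The last two rows give $w_3=h_3w_1$ and $w_4=h_4w_3$, where each $h_i$ is $0$ or $(1+z_i)^{-1}$. Thus $h=h_3h_4$ satisfies $|h|<1$ and $\operatorname{Im}h\le0$. If $w_1=0$, then $w_3=w_4=0$, and the second row gives $w_2=0$. So $w_1\ne0$ and $w_2=-z_1w_1\ne0$, and the second row reads $1+z_1z_2=h$. The left side either has positive imaginary part or is real and greater than one. This is a contradiction.
\end{proof}

We call $\sigma:\R\to\R$ a {\it sigmoidal shape} if it is bounded, nondecreasing, nonconstant, locally Lipschitz, and $C^1$ outside a finite set. Examples are all members of $\cS$, such as $\tanh$, and the saturation $\frac12(|x+1|-|x-1|)$. A {\it copy} of $\sigma$ is a function $a\sigma(bx+c)+c'$ with $a,b>0$.

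\begin{theorem}\label{four}
Let $\sigma$ be a sigmoidal shape. There are copies $g_1,\dots,g_4$ of $\sigma$, a positive diagonal matrix $D$ and a neighborhood of $T_*$ such that, for every $T$ in this neighborhood, the network $\dot x=-Dx+Tg(x)$ has a nonconstant, orbitally asymptotically stable periodic solution.
\end{theorem}

\begin{proof}
We may assume that $\sigma(-\infty)=0$ and $\sigma(+\infty)=1$. We shall use two copies
\[
\varphi(y)=\sigma(N(y-a)),\qquad \psi(y)=\sigma(N'(y-b)).
\]
For $r>0$ let $y_3(\theta,r)=2^{-1/2}r\cos(\theta-\pi/4)$ and $y_4(\theta,r)$ be the $2\pi$--periodic solution of
\begin{equation}\label{lags}
y_3'=-y_3+r\cos\theta,\qquad y_4'=-y_4+\varphi(y_3).
\end{equation}
Put
\[
\Gamma(r)=-\int_0^{2\pi}\psi(y_4(\theta,r))\sin\theta\,d\theta .
\]
This function is bounded and locally Lipschitz.

{\it Step 1: choice of $\varphi$ and $\psi$ with $\Gamma(1)>0$.} Take $a=2^{-1/2}\cos(7\pi/8)$. As $N\to\infty$, $\varphi(y_3(\theta,1))$ tends almost everywhere to the indicator function $\chi$ of the arc $(-5\pi/8,9\pi/8)$. Hence $y_4(\cdot,1)$ tends uniformly to the periodic solution of $y'=-y+\chi$. That solution lies in $(0,1)$, so it is strictly increasing on the arc. We can therefore fix $N$ and $b$ with
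\[
\max_{0\le\theta\le\pi}y_4(\theta,1)<b<y_4(9\pi/8,1).
\]
As $N'\to\infty$, $\psi(y_4(\theta,1))$ tends to $0$ uniformly on $[0,\pi]$ and to $1$ near $9\pi/8$. Since $-\sin\theta>0$ on $(\pi,2\pi)$, we can fix $N'$ with $\Gamma(1)>0$.

Only countably many values are taken by $\varphi$ on a whole interval. Moving $b$ slightly, we arrange that $\psi$ is $C^1$ near each of these values.

{\it Step 2: choice of the damping.} The function $\Gamma(r)/r$ is locally Lipschitz, is positive at $r=1$, and tends to $0$ at infinity. So there is $r_0>1$ at which it is positive and has a negative derivative. With $k=\Gamma(r_0)/(2\pi r_0)>0$, the function $f_0(r)=\Gamma(r)-2\pi kr$ satisfies $f_0(r_0)=0$ and $f_0'(r_0)<0$.

{\it Step 3: the network.} Choose a point $c$ near which $\sigma$ is $C^1$ and at which $\sigma'(c)>0$. Given $\eps>0$, put $D=\dg(\eps k,\eps k,1,1)$ and
\[
g_1(x)=g_2(x)=\frac{\sigma(c+\nu x)-\sigma(c)}{\nu\sigma'(c)},\qquad g_3(x)=\sqrt\eps\,\varphi(x),\qquad g_4(x)=\eps\,\psi(x/\sqrt\eps).
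\]
Here $\nu>0$ is so small that $|g_1'-1|\le\eps^2$ on $[-2r_0,2r_0]$. Let $\|T-T_*\|\le\eps^2$, and set $x=(r\cos\theta,\,r\sin\theta,\,y_3,\,\sqrt\eps\,y_4)$. In the region where $r_0/2<r<2r_0$ and $(y_3,y_4)$ lies in a large fixed ball, we have $\dot\theta=1+O(\eps)$. With $\theta$ as independent variable the network becomes
\begin{equation}\label{polar}
\begin{aligned}
r'&=\eps\bigl(-kr-\psi(y_4)\sin\theta+O(\eps)\bigr),\\
y_3'&=-y_3+r\cos\theta+O(\sqrt\eps),\\
y_4'&=-y_4+\varphi(y_3)+O(\sqrt\eps).
\end{aligned}
\end{equation}
The same bounds hold for the Lipschitz constants of the remainders with respect to $(r,y_3,y_4)$, uniformly in $T$.

{\it Step 4: the hypotheses of Theorem~\ref{av}.} Conditions (i) and (ii) have just been checked. The variational equation of (\ref{lags}) is triangular with both multipliers equal to $e^{-2\pi}$, which gives (iv). The averaging function is $f_0$, which gives (v).

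For (iii), let $Z$ be the compact set of those $\theta\in[0,2\pi]$ at which $y_3(\theta,r_0)$ is a point of nonsmoothness of $\varphi$, or $y_4(\theta,r_0)$ is one of $\psi$. The first happens for finitely many $\theta$. Suppose that $y_4(\cdot,r_0)=z$ on a set of positive measure. Then $y_4'=0$, and so $\varphi(y_3)=z$, almost everywhere on that set. Since $\varphi$ is monotone, it equals $z$ on an interval, and by Step~1 the function $\psi$ is $C^1$ near $z$. Thus $Z$ has measure zero. Condition (iii) follows by taking for $M$ a small open neighborhood of $Z$ and using the uniform continuity of $\varphi'$ and $\psi'$ on compact sets free of points of nonsmoothness.

For small $\eps$, Theorem~\ref{av} gives an asymptotically stable $2\pi$--periodic solution of (\ref{polar}). Since $\dot\theta$ is close to $1$, it corresponds to an orbitally asymptotically stable closed orbit of the network.
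\end{proof}

\begin{corollary}
The Kaszkurewicz--Bhaya conjecture holds for $n$ neurons if and only if $n\le3$. For $n=4$ it fails on a nonempty open set of matrices.
\end{corollary}

\begin{proof}
Adding an isolated neuron affects neither membership in $\cI$ nor absolute stability. So Theorem~\ref{three} covers $n\le3$. Proposition~\ref{inI} and Theorem~\ref{four} with $\sigma=\tanh$ cover $n=4$, and hence all $n\ge4$.
\end{proof}

\begin{remark}
The class $\cI$ is invariant under multiplication on either side by positive diagonal matrices. An affine change of each $x_i$ therefore turns the network of Theorem~\ref{four} into one with the same activation $\sigma$ at all four neurons, and with matrix in $\cI$ if $T\in\cI$. So the conjecture fails even for networks built from $\tanh$ alone. We do not characterize absolute stability for $n\ge4$.
\end{remark}

\section{Appendix}

We use the following criterion of Kraaijevanger \cite{kr}. {\it A $3\times3$ $P$--matrix is diagonally stable if and only if each of $\rho_0,\rho_1,\rho_2,\rho_3$ is smaller than the sum of the other three.}

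{\it Proof of Proposition~\ref{alg}.} If $A$ is diagonally stable, take $E=0$ and $Q=0$. Assume that it is not.

Then at least one of the products $a_{12}a_{23}a_{31}$ and $a_{13}a_{32}a_{21}$ is nonzero. Indeed, otherwise $A$ is reducible or, after renumbering, tridiagonal. A reducible $P$--matrix of order three is diagonally stable, as one sees by giving its diagonal blocks widely separated weights. So is an irreducible tridiagonal one, as one sees by making each off--diagonal pair symmetric or skew.

Choose $E\ge0$ of maximal trace such that $B=A-E$ is a $P_0$--matrix. No diagonal entry of $B$ can be lowered within the class $P_0$. For $0<s\le1$ the matrix $B+sE$ is a $P$--matrix, and it is not diagonally stable because $A$ is not. So exactly one of its four positive numbers $\rho_k$ is at least the sum of the others. By connectedness the index $k$ does not depend on $s$, and $k\ne0$ since $\Delta(A)>0$. Letting $s\to0$ gives
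\begin{equation}\label{DB}
\Delta(B)\ge0 .
\end{equation}

From now on $M_i$ and $\rho_i$ refer to $B$, and we put $c_+=b_{12}b_{23}b_{31}$, $c_-=b_{13}b_{32}b_{21}$. These are not both zero. If $\det B$ and all $M_i$ were positive, maximality would force all $b_{ii}=0$, contrary to (\ref{DB}). So either $\det B=0$ and all $M_i>0$, or, after renumbering, $M_2=0$. In each case below we verify (\ref{cert}) or (\ref{dom}).

\smallskip
{\it Case 1: $\det B=0$ and all $M_i>0$.} The adjugate of $B$ is $\xi\zeta^\top$, with $B\xi=0$, $\zeta^\top B=0$ and $\xi_i\zeta_i=M_i>0$. Rescaling $B$ to $\dg(\zeta)B\dg(\xi)$, we may assume that all its row and column sums vanish. Renumber so that $b_{11}$ is the largest diagonal entry. Write $(b_{22},b_{23},b_{32},b_{33})=(a,b,c,d)$, $X=w_2-w_1$ and $Y=w_3-w_1$. Then $b_{11}=a+b+c+d$, $M_1=ad-bc>0$, and
\[
e_2=-aX-bY,\qquad e_3=-cX-dY,\qquad \sum e_iw_i=e_2X+e_3Y .
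\]
If $(b+c)^2\le4ad$, then $\sum e_iw_i\le0$. Otherwise $b+c>0$, because $b+c<-2\sqrt{ad}$ would give $b_{11}<\max\{a,d\}$. Exchanging 2 and 3 if necessary, let $c\ge b$.

If $b\ge0$, then $a,d>0$ and (\ref{dom}) holds with $\omega=(1,\,a/(a+c),\,d/(b+d))$. Two of the six inequalities are equalities, and the other four reduce to $bc\le ad$.

If $b<0$, then
\[
w_2+\kappa e_2=w_1+\frac{|b|}{M_1}e_1,\qquad \kappa=\frac{d-|b|}{M_1},
\]
so $Q=e_2X+\kappa_+e_2^2$ is a lag form. With $t=c/|b|>1$,
\[
(t-1)Q+\sum e_iw_i=-taX^2-dY^2+(t-1)\kappa_+(aX+bY)^2 .
\]
This is nonpositive if $\kappa\le0$. If $\kappa>0$, it is nonpositive by the Cauchy--Schwarz inequality, since
\[
(t-1)\kappa\Bigl(\frac at+\frac{b^2}d\Bigr)=\frac{(c-|b|)(d-|b|)}{cd}<1 .
\]

\smallskip
{\it Case 2: $b_{11}b_{33}=b_{13}b_{31}>0$.} Rescale so that these four entries equal $1$. Then $\det B=(b_{32}-b_{12})(b_{21}-b_{23})$ does not depend on $b_{22}$. By maximality, $b_{22}=\max\{0,b_{12}b_{21},b_{23}b_{32}\}$.

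{\it Case 2a: $b_{22}>0$.} Exchanging 1 and 3 if necessary and rescaling unit 2, we get $b_{12}=b_{21}=b_{22}=1$. Write $b_{23}=1+a$ and $b_{32}=1-b$. Then $\det B=ab\ge0$, $M_1=b-a+ab$ and $M_2=M_3=0$, so (\ref{DB}) gives $a\le b$. Exchanging 2 and 3 replaces $(a,b)$ by $(-b,-a)$, so we may assume $0\le a\le b$. With $s=w_1+w_2+w_3$,
\[
e_1=-s,\qquad e_2=-s-aw_3,\qquad e_3=-s+bw_2 .
\]
If $b=0$, then $\sum e_iw_i=-s^2$. If $b>0$, then $w_1+\kappa e_1=-w_3-e_3/b$ with $\kappa=1-1/b<1$. The corresponding lag form satisfies $Q=-s(s-w_2)+\kappa_+s^2\le sw_2$, and hence
\[
(b-a)Q+ae_1w_1+be_2w_2+ae_3w_3\le-as^2 .
\]

{\it Case 2b: $b_{22}=0$.} Put $s=w_1+w_3$. Here $M_1=-b_{23}b_{32}$, $M_3=-b_{12}b_{21}$, $c_+c_-=M_1M_3$ and $\det B=M_1+M_3+c_++c_-$. So (\ref{DB}) says that $c_++c_-\le2\sqrt{c_+c_-}$. Thus either $c_+=c_->0$, or $c_+,c_-\le0$. In the first case the positive weights $\lambda=(1,-b_{12}/b_{21},1)$ give $\sum\lambda_ie_iw_i=-s^2$.

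In the second case all four products $b_{i2}b_{2j}$ with $i,j\in\{1,3\}$ are nonpositive, and one of them is negative. Changing the sign of unit 2 if necessary, we have $b_{12},b_{32}\ge0\ge b_{21},b_{23}$. Since $\det B\ge0$, we may exchange 1 and 3 if necessary and rescale unit 2 to obtain
\[
e_1=-s-aw_2,\qquad e_2=bw_1+w_3,\qquad e_3=-s-w_2,\qquad a,b\in[0,1].
\]
If $a=b$, then $\sum e_iw_i=-s^2$.

If $a<b$, then $w_3-\frac a{1-a}e_3=-w_1-\frac1{1-a}e_1$. So $Q=e_3s$ is a lag form, and
\[
(b-a)Q+(1-b)(e_1w_1+e_3w_3)+(1-a)e_2w_2=-(1-a)s^2 .
\]

If $a>b$, then $w_2+\frac1ae_2=-\frac{1-b}aw_1-\frac1ae_1$. So $Q=-e_1e_2/a$ is a lag form, and
\[
a(a-b)Q+b(1-b)e_1w_1+a(1-a)e_2w_2+a(1-b)e_3w_3=-b(1-a)s^2 .
\]

\smallskip
{\it Case 3: $b_{11}b_{33}=b_{13}b_{31}=0$.} We may assume $b_{33}=0$. Exactly one of $c_\pm$ is nonzero; call it $c$. Then $\rho_2=\rho_3=0$ and $\det B=\rho_1^2+c$, so (\ref{DB}) gives $-\rho_1^2\le c<0$. In particular $b_{11}>0$ and $b_{23}b_{32}<0$. Rescale unit 3 so that $b_{23}=1$ and $b_{32}=-1$, and put $a=b_{22}\ge0$.

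{\it Case 3a: $c=c_+$.} Then $b_{13}=0$. Rescale unit 1 so that $b_{11}=1$ and $b_{12}=-1$. We get
\[
e_1=w_2-w_1,\qquad e_2=-kw_1-aw_2-w_3,\qquad e_3=w_2-\tau w_1,
\]
with $0<\tau\le1$ and $M_3=a+k\ge0$. Since $w_2=w_1+e_1$, the form $Q=e_1e_2$ is a lag form. With $\lambda_1=a(1-\tau)+a+k\ge0$,
\[
\tau Q+\lambda_1e_1w_1+(1-\tau)e_2w_2+e_3w_3=-ae_1^2-(1-\tau)(a+k)w_1^2 .
\]

{\it Case 3b: $c=c_-$.} Then $b_{31}=0$. Rescale unit 1 so that $b_{11}=1$ and $b_{13}=-1$. We get
\[
e_1=w_3-w_1+\kappa w_2,\qquad e_2=\tau w_1-aw_2-w_3,\qquad e_3=w_2,
\]
with $0<\tau\le1$ and $M_3=a-\tau\kappa\ge0$. Since $w_3+\kappa e_3=w_1+e_1$, the form $Q=e_3(w_3-w_1)+\kappa_+e_3^2$ is a lag form, and
\[
\tau Q+e_2w_2+(1-\tau)e_3w_3=-(a-\tau\kappa_+)w_2^2\le0 .
\]

In every combination above the coefficients are nonnegative and some $\lambda_i$ is positive. This completes the proof. $\Box$

\end{document}
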